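\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\str}{\mathbf{str}}

\begin{document}

\title[Moduli of $\A^1$-curves and strange curves]{An elementary approach to $\A^1$-curves on the complement of a strange rational curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen and Contreras determined the irreducible components of the moduli of $\A^1$-curves on the complement of a strange rational plane curve of degree $p$ in characteristic $p$, using foliations and logarithmic deformation theory. We give a short, self-contained proof of their theorem. The parameterization of all $\A^1$-curves follows from the fact that the extension $\kk(t)/\kk(t^p)$ has prime degree. Each component is then the image of an open subset of an affine space, and its properties can be read from the parameters.
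\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The ground field $\kk$ is algebraically closed of characteristic $p>0$, and $d$ is a positive integer.

\subsection{$\A^1$-curves and their moduli}\label{ss:moduli}

Let $X=(\PP^2,\Delta_X)$ be the pair with boundary
\[
\Delta_X=\Big(\sigma(x_0,x_1)-x_2^p=0\Big), \qquad \sigma(A,B)=\sum_{i=1}^{p-1}\sigma_iA^iB^{p-i},
\]
where $\sigma_i\in\kk$ and $\sigma_1=\sigma_{p-1}=1$. The curve $\Delta_X$ is {\em strange}: the point $\str=[0:0:1]\notin\Delta_X$ lies on the tangent line at each of its smooth points. This equation is the normal form for strange rational plane curves of degree $p$, see \cite{Ho87,BH91}.

An {\em $\A^1$-curve} of degree $d$ in $X$ is a morphism $f\colon\PP^1\to\PP^2$ of degree $d$ with $f^*\Delta_X=pd\cdot\infty$. Denote by $\sA_{pd}(X)$ the moduli stack of these maps, taken up to automorphisms of $(\PP^1,\infty)$. Its irreducible components are given their reduced structure. Stabilizers are finite, and the statements below apply equally to the coarse space.

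We say that $\str$ is an {\em ordinary point of multiplicity $m$} of $f$ if the scheme $f^{-1}(\str)$ consists of $m$ reduced points and, when $m<d$, the $m$ branches have distinct tangent lines. Our purpose is to give an elementary proof of the main theorem of \cite{CC21}.

\begin{thm}[{\cite[Theorem 1.1]{CC21}}]\label{thm:main}
The space $\sA_{pd}(X)$ is connected. It has exactly $\lfloor d/p\rfloor+1$ irreducible components $\sA_{pd,m}(X)$, one for each integer $m$ with
\[
0\leq m\leq d \quad\mbox{and}\quad m\equiv d \mod p.
\]
They have the following properties.
\begin{enumerate}
\item The curves in $\sA_{pd,m}(X)$ having $\str$ as an ordinary point of multiplicity $m$ form a dense open locus $\sA^{\circ}_{pd,m}(X)$.
\item $\dim\sA_{pd,m}(X)=\frac{2}{p}\cdot d+(1-\frac{2}{p})\cdot m$.
\item There exists a surjective morphism
\[
\A^{\dim\sA_{pd,m}(X)+1}\longrightarrow\sA_{pd,m}(X).
\]
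\end{enumerate}
\end{thm}

We complete the proof in Section \ref{ss:proof}. It uses no result of \cite{CC21}.

\begin{remark}
For $0<m<d$, our definition gives an ordinary $m$-fold point of the image in the classical sense. Indeed, let $h$ be the map from $\PP^1$ to the normalization of $f(\PP^1)$. It is unramified at the points of $f^{-1}(\str)$, and it separates them because their tangents differ. Hence $\deg h=1$. For $m=0$ the definition says that $f$ avoids $\str$. For $m=d$ the curves are $d$-fold covers of lines through $\str$, as noted in \cite{CC21}, so distinct tangents cannot be required.
\end{remark}

\subsection{The method, and earlier work}

The only earlier proof we know is that of \cite{CC21}. There a logarithmic foliation is used to lift $\A^1$-curves to $\PP(1,1,p)$. A second foliation splits the log tangent bundle of the resolution of $\PP(1,1,p)$. Log deformation theory then gives the dimensions, and a further lift to $\PP^2$ leads to an explicit parameterization of all $\A^1$-curves \cite[Theorem 3.7, Corollary 3.11]{CC21}.

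We reverse the order. In Proposition \ref{prop:parameterization} we obtain the same parameterization directly from the equation of $\Delta_X$, by comparing the degrees of two field extensions. In Lemma \ref{lem:finite} we observe that it is a finite morphism. This shows at once that its image is closed and has the dimension of the parameter space, so no lifting or deformation theory is needed.

The formula \eqref{eq:parameterization} is due to Chen and Contreras. So is the idea of connecting the components through multiple covers of a line \cite[Corollary 3.10]{CC21}. The relation between strangeness and inseparable projections is classical, see the proof of Samuel's theorem in \cite[IV, Theorem 3.9]{Ha77}. We do not revisit the applications in \cite{CC21} to $\A^1$-connectedness and supercuspidal families.

\section{Strangeness and the parameterization}\label{sec:parameterization}

\subsection{$\A^1$-curves as triples of polynomials}\label{ss:triples}

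Let $t$ be the coordinate on $\A^1$. An $\A^1$-curve of degree $d$ is given by a triple of polynomials $f_0,f_1,f_2\in\kk[t]$ of maximal degree $d$ such that $\sigma(f_0,f_1)-f_2^p$ has no zeros, and so is a non-zero constant. The triple is determined up to a scalar, and exactly one scaling makes this constant $1$. Then
\begin{equation}\label{eq:unit}
\sigma(f_0,f_1)=(1+f_2)^p.
\end{equation}
Let $N$ be the scheme of triples of maximal degree $d$ satisfying \eqref{eq:unit}. The equation shows that $\max(\deg f_0,\deg f_1)=d$ on $N$.

In a family, the normalizing scalar exists fppf locally and is unique up to $\mu_p$. Thus
\[
\sA_{pd}(X)=[N/(G\times\mu_p)],
\]
where $G$ is the two-dimensional group of substitutions $t\mapsto\alpha t+\beta$. The group scheme $\mu_p$ has a single point. So the open and closed subsets of $\sA_{pd}(X)$ correspond to the $G$-stable open and closed subsets of $N$, and dimensions drop by $2$.

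\subsection{Solving the equation}

Set $\tau(A,B)=\sum_i\sigma_i^{1/p}A^iB^{p-i}$, so that $\tau(A,B)^p=\sigma(A^p,B^p)$.

\begin{proposition}\label{prop:parameterization}
The $\kk$-points of $N$ are exactly the triples
\begin{equation}\label{eq:parameterization}
(f_0,f_1,f_2)=\big(MV^p,\ MW^p,\ M\tau(V,W)-1\big),
\end{equation}
where $M,V,W\in\kk[t]$, $M$ is monic, and $\deg M+p\max(\deg V,\deg W)=d$.
\end{proposition}

\begin{proof}
Such triples satisfy \eqref{eq:unit} and have maximal degree $d$.

Conversely, let $(f_0,f_1,f_2)\in N$. Put $K=\kk(t)$, so that $K^p=\kk(t^p)$. If $f_1\neq0$, then $u=f_0/f_1$ satisfies
\[
\sigma(u,1)=\Big(\frac{1+f_2}{f_1}\Big)^p\in K^p.
\]
This is an equation of degree $p-1$ for $u$ over $K^p$. But the degree of $u$ over $K^p$ divides the prime $[K:K^p]=p$. Hence $u\in K^p$.

Therefore $[f_0:f_1]=[V^p:W^p]$ for some coprime $V,W\in\kk[t]$, and this also holds if $f_1=0$. By coprimality, $(f_0,f_1)=M\cdot(V^p,W^p)$ for a polynomial $M$. Rescaling $(V,W)$, we may take $M$ monic. Now \eqref{eq:unit} reads $(M\tau(V,W))^p=(1+f_2)^p$, which gives the formula for $f_2$. The condition on degrees is $\max(\deg f_0,\deg f_1)=d$.
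\end{proof}

Geometrically, we have shown that the projection of an $\A^1$-curve from $\str$ has zero differential. For a curve birational onto its image, this is the strangeness found in \cite[Proposition 1.2]{CC21}.

\section{The components $\sA_{pd,m}(X)$}\label{sec:components}

\subsection{The parameter spaces}

Fix $m$ as in Theorem \ref{thm:main}, and write $d=m+pe$. Let $P_m\subset\A^{m+2e+2}$ be the open set of all $(a,V,W)$ with
\[
a=(a_1,\dots,a_m)\in\A^m,\quad V=vt^e+\cdots,\quad W=wt^e+\cdots,\quad (v,w)\neq(0,0),
\]
where the dots stand for terms of lower degree. With $M=\prod_{i=1}^m(t-a_i)$, formula \eqref{eq:parameterization} defines a morphism
\[
\phi_m\colon P_m\longrightarrow N.
\]
Denote its image by $N_m$.

The set $N_m$ is $G$-stable. Indeed, the substitution $t\mapsto\alpha t+\beta$ amounts to replacing $a_i$ by $(a_i-\beta)/\alpha$, and $(V,W)$ by $\alpha^{m/p}\big(V(\alpha t+\beta),W(\alpha t+\beta)\big)$. Its effect on the leading coefficients is
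\begin{equation}\label{eq:scaling}
(v,w)\longmapsto\alpha^{d/p}\cdot(v,w).
\end{equation}

\begin{lemma}\label{lem:finite}
The morphism $\phi_m$ is finite. In particular, $N_m$ is closed and irreducible of dimension $m+2e+2$.
\end{lemma}

\begin{proof}
The scheme $N$ is covered by the two affine open sets $(\deg f_0=d)$ and $(\deg f_1=d)$. We treat the first, the second being symmetric. Let $R$ be its coordinate ring, and let $c\in R^{\times}$ be the leading coefficient of $f_0$. The preimage of this open set is $(v\neq0)$, whose coordinate ring is generated by the $a_i$, the coefficients of $V$ and $W$, and $1/v$.

All these generators are integral over $R$. Each $a_i$ is a root of the monic polynomial $f_0/c$. Since $M$ is monic, the coefficients of $V^p=f_0/M$ and $W^p=f_1/M$ lie in $R[a_1,\dots,a_m]$, and they include the $p$-th powers of all coefficients of $V$ and $W$. Finally, $(1/v)^p=1/c$.
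\end{proof}

\subsection{The branches at $\str$}

Let $N_m^{\circ}\subset N_m$ be the set of curves having $\str$ as an ordinary point of multiplicity $m$.

\begin{lemma}\label{lem:ordinary}
The set $N_m^{\circ}$ is open and dense in $N_m$, and is disjoint from $N_{m'}$ for every $m'\neq m$.
\end{lemma}

\begin{proof}
Let $f=\phi_m(a,V,W)$. Since $\str\notin\Delta_X$, the scheme $f^{-1}(\str)$ lies in $\A^1$, where it is cut out by
\[
\gcd(f_0,f_1)=M\cdot\gcd(V,W)^p.
\]
It is reduced if and only if
\begin{enumerate}
\item[(i)] $V$ and $W$ are coprime, and the $a_i$ are distinct.
\end{enumerate}
In that case it has exactly $m$ points. Likewise, if $f^{-1}(\str)$ is reduced for some $f\in N_{m'}$, then it has exactly $m'$ points. This proves the disjointness.

Assume (i). In the chart $(x_2\neq0)$, the branch at $a_i$ has tangent vector
\[
\big(f_0/f_2,\ f_1/f_2\big)'(a_i)=-M'(a_i)\cdot\big(V(a_i)^p,\ W(a_i)^p\big)\neq0.
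\]
Thus $f\in N_m^{\circ}$ if and only if, in addition,
\begin{enumerate}
\item[(ii)] $e=0$, or $V(a_i)W(a_j)\neq V(a_j)W(a_i)$ for all $i\neq j$.
\end{enumerate}
Both conditions are open on $P_m$; as $(v,w)\neq(0,0)$, coprimality is the non-vanishing of a resultant. Both hold for $V=t^e$, $W=1$ and general $a$. So $\phi_m^{-1}(N_m^{\circ})$ is open and non-empty. By Lemma \ref{lem:finite}, $P_m\to N_m$ is a closed surjection onto an irreducible space. Hence $N_m^{\circ}$ is open and dense.
\end{proof}

\subsection{Descending to the moduli}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:parameterization} and Lemma \ref{lem:finite}, $N$ is the union of the $\lfloor d/p\rfloor+1$ closed, irreducible, $G$-stable sets $N_m$. By Lemma \ref{lem:ordinary}, none of them contains another. Their images $\sA_{pd,m}(X)$ are therefore the irreducible components of $\sA_{pd}(X)$. Every $N_m$ contains
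\[
(t^d,0,-1)=\phi_m(0,t^e,0),
\]
so $\sA_{pd}(X)$ is connected.

Statement (1) follows from Lemma \ref{lem:ordinary}, since $N_m^{\circ}$ is $G$-stable by its definition. Statement (2) follows from
\[
\dim\sA_{pd,m}(X)=\dim N_m-2=m+2e=\tfrac{2}{p}\cdot d+\big(1-\tfrac{2}{p}\big)\cdot m.
\]

For (3), consider the hypersurface
\[
S=(w=1+v^2)\subset\A^{m+2e+2}.
\]
It is isomorphic to $\A^{m+2e+1}$ and is contained in $P_m$, so $\phi_m$ induces a morphism $S\to\sA_{pd,m}(X)$. Take any $(a,V,W)\in P_m$. Since $(v,w)\neq(0,0)$, the equation
\[
\lambda w=1+(\lambda v)^2
\]
has a solution $\lambda\in\kk$, which is necessarily non-zero. Choose $\alpha$ with $\alpha^{d/p}=\lambda$. By \eqref{eq:scaling}, the substitution $t\mapsto\alpha t$ moves $(a,V,W)$ into $S$. Hence $S\to\sA_{pd,m}(X)$ is surjective.
\end{proof}

\begin{remark}
In the proof of \cite[Corollary 3.8]{CC21}, all coefficients of $V$ and $W$ vary freely. This includes the locus $v=w=0$, where \eqref{eq:parameterization} does not have degree $d$. The hypersurface $S$ avoids that locus.

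One can also save a dimension in (3), because translations of $t$ preserve $S$. If $m>0$, we can translate so that $a_m=0$. If $m=0$, then on $S$ the polynomial $W-vV$ is monic of degree $e\geq1$, and we can translate so that $W(0)=vV(0)$. Either equation cuts out an affine space of dimension $\dim\sA_{pd,m}(X)$ in $S$, which still surjects onto $\sA_{pd,m}(X)$.
\end{remark}

\end{document}
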